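\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Leb}{Leb}

\title[Agmon estimates for Shubin operators]{An elementary proof of the
quantitative Agmon estimates for anisotropic Shubin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of P.~Alphonse's quantitative Agmon estimates for the
operators $(-\Delta)^m+|x|^{2k}$ on $L^2(\R^n)$. It uses a bounded weight whose
reciprocal is a sum of two exponentials. For such a weight, the necessary
G{\aa}rding type inequality follows from Plancherel's theorem, without commutator
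estimates or pseudodifferential calculus. The argument applies to whole spectral
subspaces with the same constants. It also yields, without any Weyl law, the
short-time smoothing estimates conjectured by Alphonse for the fractional powers
of these operators, and hence his null-controllability theorem from thick sets.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the decay, in space and in frequency, of the eigenfunctions of
the anisotropic Shubin operators
\[
H_{k,m}=(-\Delta)^m+|x|^{2k},\qquad
D(H_{k,m})=\big\{u\in L^2(\R^n):H_{k,m}u\in L^2(\R^n)\big\},
\]
where $k,m\ge1$ are integers. Cappiello, Gramchev and Rodino \cite{CGR} showed
that these eigenfunctions belong to a Gelfand-Shilov space. The main theorem of
Alphonse \cite{A} (Theorem 2.1) makes this quantitative, with an explicit
dependence on the eigenvalue. From it, he deduces smoothing estimates for the
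semigroups $e^{-tH_{k,m}^s}$, $s>0$, and null-controllability results for the
equations
\begin{equation}\label{eq:E}\tag{$E_{s,k,m}$}
\partial_tf+H_{k,m}^sf=h\mathbf 1_\omega,\qquad f(0,\cdot)=f_0\in L^2(\R^n).
\end{equation}

These estimates have since served as the input for the spectral inequalities of
Martin \cite{M} and of Alphonse and Seelmann \cite{AS}. Both works quote them from
\cite{A}, whose proof is the only one we know for general $k$ and $m$. It follows
Agmon's method \cite{Ag}: the eigenvalue equation is tested against $w\psi$, where
$\psi$ is the eigenfunction and $w$ is a weight. The difficulty is to bound
$\re\langle(-\Delta)^mu,wu\rangle$ from below. When $m=1$, an integration by parts
suffices, see e.g.\ \cite{DSV} (Section 3). For general $m$, the weight in
\cite{A} is a truncation of $\exp(2t\langle x\rangle^{\sigma(1+k/m)})$, and the
lower bound is obtained through iterated commutators, Weyl calculus, the
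Calder\'on-Vaillancourt theorem and anti-Wick quantization.

We keep Agmon's method and change the weight. If $1/w$ is a sum of exponentials of
affine functions, then $\langle(-\Delta)^mu,wu\rangle$ is \emph{exactly} a sum of
quadratic forms with constant coefficients, so the lower bound can be read off the
Fourier transform. The logistic function is such a weight, and it measures the
mass of $u$ in a half-space. This gives a tail estimate in one step. All the
weighted estimates then follow by integrating the tail.

Several ingredients are classical. Conjugation by exponentials of linear functions
goes back to Combes and Thomas \cite{CT}. For operators of higher order, this
technique and the polynomial inequality \eqref{eq:symbol} are familiar from the
work of Davies \cite{D} and of Barbatis and Davies \cite{BD} on heat kernels.
Logistic weights are a standard bounded substitute for exponentials, as in Kato's
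work \cite{Ka} on the Korteweg-de Vries equation. Exponential decay of whole
spectral subspaces is known in other settings by other methods, see Griesemer
\cite{G}. The simplification here comes from the identity \eqref{eq:identity}, and
from the extremal argument \eqref{eq:extremal}, which replaces the counting of
eigenvalues.

\subsubsection*{Outline of the work}
The results are stated in Section \ref{sec:results}, and Section \ref{sec:control}
recalls how null-controllability follows from smoothing. Section \ref{sec:agmon}
proves the Agmon estimates and Section \ref{sec:smoothing} the smoothing
estimates. Both rest on the weighted inequality proved in Section
\ref{sec:garding}. The Appendix checks the standard facts about $H_{k,m}$ that we
use. No result of \cite{A} is assumed.

\subsubsection*{Notations}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the
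norm of $L^2(\R^n)$, and we set $\langle x\rangle=(1+|x|^2)^{1/2}$ and
$D_x=-i\nabla_x$. The operator $H_{k,m}$ is abbreviated to $H$. As in \cite{A}, we
put
\[
s_{cr}=\frac1{2k}+\frac1{2m}\le1,\qquad\text{so that}\qquad
2ks_{cr}=1+\frac km,\quad 2ms_{cr}=1+\frac mk.
\]

\section{Statement of the results}\label{sec:results}

The operator $H$ is selfadjoint with compact resolvent, its eigenvalues are
positive, and $C_0^\infty(\R^n)$ is dense in $D(H)$ for the graph norm
(Proposition \ref{prop:core}). Its powers $H^s$ are defined by the functional
calculus. For $\lambda>0$, let $\E_\lambda$ be the finite-dimensional space
spanned by the eigenfunctions with eigenvalue at most $\lambda$, and let
$\Pi_\lambda$ be the orthogonal projection onto $\E_\lambda$.

\subsection{Agmon estimates and smoothing}
The main result is the following.

\begin{thm}\label{thm:agmon}
There exist $c_1,t_0\in(0,1)$ and $c_2\ge1$, depending only on $n,k,m$, such that
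for all $0\le\sigma\le1$, $0\le t\le t_0$, $\lambda>0$ and $f\in\E_\lambda$,
\[
\big\|e^{c_1t\langle x\rangle^{\sigma(1+\frac km)}}f\big\|
+\big\|e^{c_1t\langle D_x\rangle^{\sigma(1+\frac mk)}}f\big\|
\le c_2\,e^{t\lambda^{\sigma(\frac1{2k}+\frac1{2m})}}\|f\|.
\]
\end{thm}

Taking for $f$ an eigenfunction with eigenvalue $\lambda$ gives \cite{A}
(Theorem 2.1), with constants that are moreover independent of $\sigma$. In
\cite{AS}, the passage from eigenfunctions to $\E_\lambda$ costs a factor
polynomial in $\lambda$. Theorem \ref{thm:agmon} has no such factor.

The same argument describes the semigroups.

\begin{thm}\label{thm:smoothing}
For $s>0$, set
\[
\nu=\max\Big(\frac1{2sk},\frac m{k+m}\Big),\qquad
\mu=\max\Big(\frac1{2sm},\frac k{k+m}\Big).
\]
There exist $c_1,t_0\in(0,1)$ and $c_2\ge1$, depending only on $n,k,m$, such that
for all $s>0$, $0\le t\le t_0$ and $g\in L^2(\R^n)$,
\[
\big\|e^{c_1t\langle x\rangle^{1/\nu}}e^{-tH^s}g\big\|
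+\big\|e^{c_1t\langle D_x\rangle^{1/\mu}}e^{-tH^s}g\big\|\le c_2\|g\|.
\]
\end{thm}

This is the estimate conjectured in \cite{A} (formula (2.7)). It is proved there
for $s=1$ (Theorem 2.3), and for general $s$ with an additional factor
$t^{-n(k+m)/(2skm)}$ on the right-hand side (Corollary 2.2).

\subsection{Null-controllability}
The equation \eqref{eq:E} is \emph{null-controllable} from $\omega$ in time $T$ if
each $f_0\in L^2(\R^n)$ admits a control $h\in L^2((0,T)\times\omega)$ for which
the mild solution vanishes at time $T$. A measurable set $\omega\subset\R^n$ is
\emph{thick} if, for some $\gamma\in(0,1]$ and $L>0$,
\begin{equation}\label{eq:thick}
\forall x\in\R^n,\qquad\Leb\big(\omega\cap(x+[0,L]^n)\big)\ge\gamma L^n.
\end{equation}
From Theorem \ref{thm:smoothing} we recover \cite{A} (Theorem 2.6), with the same
observability estimate.

\begin{thm}\label{thm:control}
Assume that $2sm>1$ and that $\omega$ is thick. Then \eqref{eq:E} is
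null-controllable from $\omega$ in every time $T>0$. More precisely, with
$\beta=\max(\frac1{2sm-1},\frac km)$, there exists $C>1$ such that for all $T>0$
and $g\in L^2(\R^n)$,
\begin{equation}\label{eq:obs}
\big\|e^{-TH^s}g\big\|^2\le Ce^{C/T^\beta}
\int_0^T\big\|e^{-tH^s}g\big\|_{L^2(\omega)}^2\dd t.
\end{equation}
\end{thm}

\section{Null-controllability from thick sets}\label{sec:control}

Here we take Theorem \ref{thm:smoothing} for granted and deduce Theorem
\ref{thm:control}. The deduction is that of \cite{A} (Section 3.1), and it is not
used later. It needs a version of the Lebeau-Robbiano method and Kovrijkine's
inequality.

\begin{thm}[A special case of Theorem 2.1 in \cite{BEPS}]\label{thm:LR}
Let $\omega\subset\R^n$ be measurable, let $(\pi_N)_{N\ge1}$ be orthogonal
projections on $L^2(\R^n)$, and let $(e^{-tA})_{t\ge0}$ be a strongly continuous
contraction semigroup on $L^2(\R^n)$. Suppose that there are $C_0,c_0,t_0>0$ and
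$b>1$ such that
\[
\|\pi_Ng\|\le C_0e^{C_0N}\|\pi_Ng\|_{L^2(\omega)},\qquad
\|(1-\pi_N)e^{-tA}g\|\le C_0e^{-c_0tN^b}\|g\|
\]
for all $N\ge1$, $0<t<t_0$ and $g\in L^2(\R^n)$. Then there is $C>1$ such that for
all $T>0$ and $g\in L^2(\R^n)$,
\[
\|e^{-TA}g\|^2\le C\exp\big(CT^{-\frac1{b-1}}\big)
\int_0^T\|e^{-tA}g\|_{L^2(\omega)}^2\dd t.
\]
\end{thm}

\begin{thm}[Theorem 3 in \cite{Ko}]\label{thm:Kov}
There is $K>0$, depending only on $n$, such that
$\|g\|\le(K/\gamma)^{K(1+LN)}\|g\|_{L^2(\omega)}$ whenever $\omega$ satisfies
\eqref{eq:thick} and the Fourier transform of $g\in L^2(\R^n)$ is supported in
$[-N,N]^n$.
\end{thm}

Take $A=H^s$ and $\pi_N=\mathbf 1_{[-N,N]^n}(D_x)$. Theorem \ref{thm:Kov} gives
the first hypothesis of Theorem \ref{thm:LR}. Since $\langle\xi\rangle\ge N$
outside $[-N,N]^n$, Theorem \ref{thm:smoothing} gives the second, with
$b=1/\mu=\min(2sm,1+m/k)>1$. As $1/(b-1)=\beta$, we obtain \eqref{eq:obs}. Since
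$H^s$ is selfadjoint, null-controllability follows from \eqref{eq:obs} by duality,
see \cite{C} (Theorem 2.44). \qed

\section{Agmon estimates on spectral subspaces}\label{sec:agmon}

The proof of Theorem \ref{thm:agmon} starts from the following inequality, which
is established in Section \ref{sec:garding} independently of the rest of the
paper.

\begin{prop}\label{prop:garding}
There exists $\kappa\ge1$, depending only on $n$ and $m$, with the following
property. Let $a>0$, let $\ell_1,\dots,\ell_J$ be real affine functions on $\R^n$
with $|\nabla\ell_j|\le a$, and let $w=(e^{2\ell_1}+\dots+e^{2\ell_J})^{-1}$. Then
for all $u\in C_0^\infty(\R^n)$,
\begin{equation}\label{eq:garding}
\re\big\langle(-\Delta)^mu,wu\big\rangle\ge-\kappa a^{2m}\langle wu,u\rangle.
\end{equation}
\end{prop}

We fix the two constants
\[
c=\kappa^{-\frac1{2m}}\le1,\qquad M=3(1+4n)^k\ge12n.
\]

\subsection{A tail estimate}

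\begin{prop}\label{prop:tail}
For all $0<\tau\le s_{cr}$, $\lambda>0$ and $f\in\E_\lambda$,
\[
\int_{\langle x\rangle^{2k}>M\lambda}|f|^2\dd x\le Me^{-c\lambda^\tau}\|f\|^2.
\]
\end{prop}

\begin{proof}
If $\lambda\le1$, then $Me^{-c\lambda^\tau}\ge1$ and there is nothing to prove. So
let $\lambda>1$ and $\E_\lambda\ne\{0\}$. Define $R\ge1$ and $a>0$ by
\[
R^{2k}=3\lambda,\qquad\kappa a^{2m}=\lambda.
\]
Then $2aR\ge c\lambda^{s_{cr}}\ge c\lambda^\tau$. Given a unit vector $v\in\R^n$,
consider the weight
\[
w(x)=\frac1{1+e^{2a(2R-x\cdot v)}}\in(0,1).
\]
On the ball $|x|\le R$ we have $w\le e^{-2aR}$, and outside it we have
$|x|^{2k}\ge3\lambda$. Hence $|x|^{2k}w\ge3\lambda(w-e^{-2aR})$ on all of $\R^n$.
Together with Proposition \ref{prop:garding}, applied to $\ell_1=0$ and
$\ell_2=a(2R-x\cdot v)$, this gives
\begin{equation}\label{eq:lower}
\re\langle Hu,wu\rangle\ge2\lambda\langle wu,u\rangle-3\lambda e^{-2aR}\|u\|^2
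\end{equation}
for $u\in C_0^\infty(\R^n)$. Since $w$ is bounded, both sides are continuous for
the graph norm, so \eqref{eq:lower} holds for all $u\in D(H)$.

Let $\theta\ge0$ be the maximum of $\langle wu,u\rangle$ on the unit sphere of
$\E_\lambda$, and let $u$ be a maximizer. It is an eigenvector of the selfadjoint
operator $\Pi_\lambda w$ on $\E_\lambda$, that is, $\Pi_\lambda(wu)=\theta u$.
Since $Hu\in\E_\lambda$, we get
\begin{equation}\label{eq:extremal}
\langle Hu,wu\rangle=\langle Hu,\Pi_\lambda(wu)\rangle
=\theta\langle Hu,u\rangle\le\lambda\theta.
\end{equation}
Comparison with \eqref{eq:lower} yields $\theta\le3e^{-2aR}$. As $w\ge1/2$ on the
half-space $x\cdot v\ge2R$, every $f\in\E_\lambda$ satisfies
\[
\int_{x\cdot v\ge2R}|f|^2\dd x\le2\theta\|f\|^2\le6e^{-c\lambda^\tau}\|f\|^2.
\]
Finally, if $\max_j|x_j|<2R$, then
$\langle x\rangle^{2k}\le(1+4n)^kR^{2k}=M\lambda$. The $2n$ half-spaces
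$\pm x_j\ge2R$ therefore cover the region $\langle x\rangle^{2k}>M\lambda$, and we
conclude by summing over them.
\end{proof}

\subsection{Proof of Theorem \ref{thm:agmon}}
The Fourier transform intertwines $H_{k,m}$ with $H_{m,k}$, and
$\langle D_x\rangle$ with multiplication by $\langle\xi\rangle$. Since $k$ and $m$
are arbitrary and $s_{cr}$ is symmetric in them, it suffices to bound the first
term in the theorem. We do so with $c_1=1/M$ and $t_0=c/4$. The case $\sigma=0$ is
trivial.

For $0<\tau\le s_{cr}$, set $X(x)=(\langle x\rangle^{2k}/M)^\tau$. Since
$\tau\le1$, we have $X\ge\langle x\rangle^{2k\tau}/M$. Proposition
\ref{prop:tail}, at the energy $r^{1/\tau}$, reads
\begin{equation}\label{eq:tail}
\forall r>0,\ \forall f\in\E_{r^{1/\tau}},\qquad
\int_{X>r}|f|^2\dd x\le Me^{-cr}\|f\|^2.
\end{equation}
Moreover, for $q,r_0\ge0$ we have
$e^{qX}\le e^{qr_0}+\int_{r_0}^\infty qe^{qr}\mathbf 1_{X>r}\dd r$. By Tonelli's
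theorem, every $f\in L^2(\R^n)$ thus satisfies
\begin{equation}\label{eq:layer}
\int_{\R^n}e^{qX}|f|^2\dd x\le e^{qr_0}\|f\|^2
+\int_{r_0}^\infty qe^{qr}\Big(\int_{X>r}|f|^2\dd x\Big)\dd r.
\end{equation}

Now let $\tau=\sigma s_{cr}$, $f\in\E_\lambda$ and $0\le t\le c/4$. For
$r\ge\lambda^\tau$ we have $\E_\lambda\subset\E_{r^{1/\tau}}$, so \eqref{eq:tail}
applies to $f$. Taking $q=2t$ and $r_0=\lambda^\tau$ in \eqref{eq:layer}, we
obtain
\[
\|e^{tX}f\|^2\le\Big(e^{2t\lambda^\tau}+\frac{2tM}{c-2t}\Big)\|f\|^2
\le(1+M)\,e^{2t\lambda^\tau}\|f\|^2.
\]
Since $2k\tau=\sigma(1+k/m)$, this is the required bound. \qed

\section{Smoothing properties of the semigroups}\label{sec:smoothing}

We prove Theorem \ref{thm:smoothing}. Let $\tau=\min(s,s_{cr})$, so that
$1/\nu=2k\tau$ and $1/\mu=2m\tau$, and define $X$ as above. By the Fourier
transform, it is again enough to bound the first term.

Let $0<t\le c/4$ and $f=e^{-tH^s}g$, the case $t=0$ being trivial. Given $r>0$, we
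split $f$ at the energy $\lambda=r^{1/\tau}$. The estimate \eqref{eq:tail} applies
to $\Pi_\lambda f$, and $\|\Pi_\lambda f\|\le\|g\|$. For the other part, the
inequality $\lambda^s\ge\lambda^\tau-1=r-1$ gives
\[
\|(1-\Pi_\lambda)f\|^2\le e^{-2t\lambda^s}\|g\|^2\le e^{2t}e^{-2tr}\|g\|^2.
\]
As $2t\le c$ and $e^{2t}\le M$, it follows that
\[
\int_{X>r}|f|^2\dd x\le\big(2Me^{-cr}+2e^{2t}e^{-2tr}\big)\|g\|^2
\le4Me^{-2tr}\|g\|^2.
\]
Taking $q=t$ and $r_0=0$ in \eqref{eq:layer}, we conclude that
\[
\|e^{tX/2}f\|^2\le\Big(1+4M\int_0^\infty te^{-tr}\dd r\Big)\|g\|^2
=(1+4M)\|g\|^2.
\]
Since $X\ge\langle x\rangle^{1/\nu}/M$, this is the required bound, with
$c_1=1/(2M)$. \qed

\section{The G{\aa}rding type inequality}\label{sec:garding}

It remains to prove Proposition \ref{prop:garding}. Write $(-\Delta)^m=P(D_x)$,
where $P(z)=(z_1^2+\dots+z_n^2)^m$. Uniformly in the unit vector $\eta\in\R^n$, we
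have
\[
\re P(\xi-i\eta)=|\xi|^{2m}+O(\langle\xi\rangle^{2m-1}),\qquad\xi\in\R^n,
\]
so this quantity is bounded below by $-\kappa$ for some $\kappa\ge1$. By
homogeneity,
\begin{equation}\label{eq:symbol}
\forall\xi,\eta\in\R^n,\qquad\re P(\xi-i\eta)\ge-\kappa|\eta|^{2m}.
\end{equation}

Given $u\in C_0^\infty(\R^n)$, set $u_j=e^{\ell_j}wu\in C_0^\infty(\R^n)$. Since
$w\sum_je^{2\ell_j}=1$, we have
\[
u=\sum_je^{\ell_j}u_j,\qquad\sum_j|u_j|^2=w|u|^2,\qquad
wu=e^{-\ell_j}u_j\quad\text{for every }j.
\]
Using $e^{-\ell_j}D_xe^{\ell_j}=D_x-i\nabla\ell_j$, we obtain the identity
\begin{equation}\label{eq:identity}
\big\langle P(D_x)u,wu\big\rangle
=\sum_j\big\langle P(D_x)(e^{\ell_j}u_j),e^{-\ell_j}u_j\big\rangle
=\sum_j\big\langle P(D_x-i\nabla\ell_j)u_j,u_j\big\rangle.
\end{equation}
The vectors $\nabla\ell_j$ are constant. By Plancherel's theorem and
\eqref{eq:symbol}, the real part of the last sum is at least
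$-\kappa a^{2m}\sum_j\|u_j\|^2=-\kappa a^{2m}\langle wu,u\rangle$. \qed

\section{Appendix}

The following facts are classical. For completeness, we derive them from
Proposition \ref{prop:garding}.

\begin{prop}\label{prop:core}
The operator $H$ is selfadjoint and $C_0^\infty(\R^n)$ is dense in $D(H)$ for the
graph norm. Its resolvent is compact and its eigenvalues are positive.
\end{prop}

\begin{proof}
The restriction $H_0$ of $H$ to $C_0^\infty(\R^n)$ is symmetric and non-negative,
and $H_0^*=H$ by definition of $D(H)$. Such an operator is essentially selfadjoint
as soon as $H_0^*+1$ is injective, see \cite{RS} (Theorem X.26). The first
assertion therefore reduces to showing that $u\in L^2(\R^n)$ and $Hu=-u$ imply
$u=0$.

Let $\kappa a^{2m}=1/2$ and
$w=\big(\sum_{j=1}^n(e^{2ax_j}+e^{-2ax_j})\big)^{-1}$. Since $w$ is bounded,
\eqref{eq:garding} extends by density to the Sobolev space of order $2m$. In
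particular it holds for $\rho_\varepsilon*u$, where $\rho_\varepsilon$ is a
standard compactly supported mollifier. Both $u$ and
$(-\Delta)^mu=-(1+|x|^{2k})u$ belong to $L^2(\langle x\rangle^{-4k}\dd x)$.
Translations act strongly continuously on this space, so the mollifications of
these two functions converge there. They also converge in $L^2(w\dd x)$, because
$w$ decays exponentially. Letting $\varepsilon\to0$ in \eqref{eq:garding}, we get
\[
-\int_{\R^n}(1+|x|^{2k})\,w|u|^2\dd x\ge-\frac12\int_{\R^n}w|u|^2\dd x,
\]
and hence $u=0$.

The identity $\langle Hu,u\rangle=\||D_x|^mu\|^2+\||x|^ku\|^2$ now extends by
density from $C_0^\infty(\R^n)$ to $D(H)$. It shows that the eigenvalues are
positive and, by Rellich's theorem, that $D(H)$ embeds compactly in $L^2(\R^n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. \textsc{Agmon}, \textit{Lectures on exponential decay of solutions
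of second-order elliptic equations}, Mathematical Notes 29, Princeton University
Press (1982).

\bibitem{A} P. \textsc{Alphonse}, \textit{Null-controllability of evolution
equations associated with fractional Shubin operators through quantitative Agmon
estimates}, Ann. Inst. Fourier, doi:10.5802/aif.3642, arXiv:2012.04374. The
numbering used here is that of the arXiv version.

\bibitem{AS} P. \textsc{Alphonse}, A. \textsc{Seelmann}, \textit{Quantitative
spectral inequalities for the anisotropic Shubin operators and applications to
null-controllability}, C. R. Math. 362 (2024), pp. 1635-1659.

\bibitem{BD} G. \textsc{Barbatis}, E. B. \textsc{Davies}, \textit{Sharp bounds on
heat kernels of higher order uniformly elliptic operators}, J. Operator Theory 36
(1996), pp. 179-198.

\bibitem{BEPS} K. \textsc{Beauchard}, M. \textsc{Egidi}, K.
\textsc{Pravda-Starov}, \textit{Geometric conditions for the null-controllability
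of hypoelliptic quadratic parabolic equations with moving control supports},
C. R. Math. 358 (2020), pp. 651-700.

\bibitem{CGR} M. \textsc{Cappiello}, T. \textsc{Gramchev}, L. \textsc{Rodino},
\textit{Entire extensions and exponential decay for semilinear elliptic
equations}, J. Anal. Math. 111 (2010), pp. 339-367.

\bibitem{CT} J.-M. \textsc{Combes}, L. \textsc{Thomas}, \textit{Asymptotic
behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm.
Math. Phys. 34 (1973), pp. 251-270.

\bibitem{C} J.-M. \textsc{Coron}, \textit{Control and nonlinearity}, Mathematical
Surveys and Monographs 136, American Mathematical Society (2007).

\bibitem{D} E. B. \textsc{Davies}, \textit{Uniformly elliptic operators with
measurable coefficients}, J. Funct. Anal. 132 (1995), pp. 141-169.

\bibitem{DSV} A. \textsc{Dicke}, A. \textsc{Seelmann}, I. \textsc{Veseli\'c},
\textit{Spectral inequality with sensor sets of decaying density for
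Schr\"odinger operators with power growth potentials}, arXiv:2206.08682.

\bibitem{G} M. \textsc{Griesemer}, \textit{Exponential decay and ionization
thresholds in non-relativistic quantum electrodynamics}, J. Funct. Anal. 210
(2004), pp. 321-340.

\bibitem{Ka} T. \textsc{Kato}, \textit{On the Cauchy problem for the (generalized)
Korteweg-de Vries equation}, in Studies in Applied Mathematics, Adv. Math. Suppl.
Stud. 8, Academic Press (1983), pp. 93-128.

\bibitem{Ko} O. \textsc{Kovrijkine}, \textit{Some results related to the
Logvinenko-Sereda theorem}, Proc. Amer. Math. Soc. 129 (2001), pp. 3037-3047.

\bibitem{M} J. \textsc{Martin}, \textit{Spectral inequalities for anisotropic
Shubin operators}, arXiv:2205.11868.

\bibitem{RS} M. \textsc{Reed}, B. \textsc{Simon}, \textit{Methods of modern
mathematical physics II: Fourier analysis, self-adjointness}, Academic Press
(1975).

\end{thebibliography}
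\end{document}
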